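\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Gb}{\mathfrak{G}^{(\beta)}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MBPD}{\mathrm{MBPD}}
\newcommand{\RCP}{\mathrm{RCP}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\tikzset{pipe/.style={blue,thick}}
\newcommand{\pipeB}{}
\newcommand{\pipeH}{\draw[pipe](0,.5)--(1,.5);}
\newcommand{\pipeV}{\draw[pipe](.5,0)--(.5,1);}
\newcommand{\pipeP}{\pipeH\pipeV}
\newcommand{\pipeR}{\draw[pipe](.5,0)--(.5,.5)--(1,.5);}
\newcommand{\pipeJ}{\draw[pipe](0,.5)--(.5,.5)--(.5,1);}
\newcommand{\pipeM}{\pipeJ\fill[blue](.5,.5) circle[radius=.2];}
\newcommand{\carnone}{}
\newcommand{\carupper}{\draw[pipe](0,1.5)--(1,1.5);}
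\newcommand{\carlower}{\draw[pipe](0,.5)--(1,.5);}
\newcommand{\carboth}{\carupper\carlower}
\newcommand{\carslant}{\draw[pipe](0,1.5)--(1,.5);}
\newcommand{\cardot}{\carlower\fill[blue](.5,.5) circle[radius=.2];}
\newcommand{\carcross}{\carslant\draw[pipe](0,.5)--(1,1.5);}
\newcommand{\puttile}[3]{\begin{scope}[shift={(#1,#2)}]
  \draw[gray](0,0) rectangle (1,1);\csname pipe#3\endcsname\end{scope}}
\newcommand{\putcar}[2]{\begin{scope}[shift={(#1,0)}]
  \draw[gray,fill=yellow!30](0,0) rectangle (1,2);\csname car#2\endcsname\end{scope}}
\newcommand{\drawing}[2][1.1em]{\vcenter{\hbox{\begin{tikzpicture}[x=#1,y=#1]#2\end{tikzpicture}}}}
\newcommand{\tile}[1]{\drawing[.9em]{\puttile{0}{0}{#1}}}
\newcommand{\car}[1]{\drawing{\putcar{0}{#1}}}
\newcommand{\stack}[2]{\drawing{\puttile{0}{1}{#1}\puttile{0}{0}{#2}}}
\newcommand{\Lpatch}[3]{\drawing[1.4em]{\putcar{0}{#1}\puttile{1}{1}{#2}\puttile{1}{0}{#3}}}
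\newcommand{\Rpatch}[3]{\drawing[1.4em]{\puttile{0}{1}{#1}\puttile{0}{0}{#2}\putcar{1}{#3}}}
\newcommand{\bpd}[1]{\drawing{\foreach \onerow [count=\rr] in {#1}
  {\foreach \tl [count=\cc] in \onerow {\puttile{\cc}{-\rr}{\tl}}}}}

\title[A Local Rule for Marked Bumpless Pipedreams]{A Local Rule for Marked Bumpless Pipedreams and Compatible Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short constructive proof of the theorem of Huang, Shimozono, and Yu that marked bumpless pipedreams correspond bijectively to reverse compatible pairs, preserving weights and permutations. The bijection iterates a single invertible move on two adjacent tiles. This move is a bijective form of the Yang--Baxter equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\partial_i=(1-s_i)/(x_i-x_{i+1})$ be the $i$-th divided difference operator. The \emph{$\beta$-Grothendieck polynomials} $\Gb_w$, $w\in S_n$, are generated from the one indexed by the longest permutation $w_0$ by the rules
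\[
\Gb_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1},\qquad
\Gb_{ws_i}=\partial_i\bigl((1+\beta x_{i+1})\Gb_w\bigr)\quad\text{if } w(i)>w(i+1).
\]
At $\beta=-1$ and $\beta=0$ they become the Grothendieck and Schubert polynomials of Lascoux and Sch\"utzenberger \cite{LS}.

Two families of objects enumerate the monomials of $\Gb_w$. The first consists of compatible pairs, or equivalently pipedreams; see \cite{BJS,BB} for $\beta=0$ and \cite{FK,KM} in general. The second consists of the bumpless pipedreams of Lam, Lee, and Shimozono \cite{LLS} and their marked version, which Weigandt \cite{W} derived from work of Lascoux \cite{Las}. Weigandt asked for a direct bijection between the two families. Gao and Huang \cite{GH} found one in the reduced case, and Huang, Shimozono, and Yu \cite{HSY} solved the general problem.

The purpose of this paper is to give a simpler proof of the theorem of \cite{HSY}. The algorithm there moves one weighted tile at a time. Each step acts on a two-row window of unbounded width and has nine cases, as does the inverse step. One must then prove that the steps are mutually inverse, that the output is compatible, and that the inverse algorithm never gets stuck. We instead move the weight of a whole row in one pass, changing two tiles at a time. The only case analysis is in Proposition~\ref{P:move}, which matches two small sets of pictures. Invertibility is built into this matching. Compatibility is automatic, because each possible biletter is considered exactly once. The proof uses no formula for $\Gb_w$ and no result of \cite{HSY}. The resulting bijection differs from theirs (Remark~\ref{R:different}).

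Several of the ideas are borrowed. The plan of pushing weight downward, lowest row first, and recording where it disappears is that of \cite{HSY}. In the reduced case, Knutson and Udell \cite{KU} connected the two families by bijections that exchange adjacent rows, and Xiong \cite{X} connected their generating functions by a Yang--Baxter equation. Buciumas and Scrimshaw \cite{BS} proved Weigandt's formula from a Yang--Baxter equation for a colored lattice model. Our labels are their colors, and Proposition~\ref{P:move} may be read as a term-by-term version of such an equation, with the column variable and one row variable set to zero. Applying the equation along two rows is Baxter's train argument \cite{Bax}. Turning that argument into a sequence of local moves is the bijectivization method of Bufetov and Petrov \cite{BP}, from which Petrov \cite{P} recovers the RSK correspondence. The word ``carrier'' comes from box-ball systems.

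\subsection{Compatible pairs}
Fix $n\ge2$; the case $n=1$ is trivial. We follow the notation of \cite{HSY}. The \emph{Demazure product} is the associative product $*$ on $S_n$ for which $u*s_k$ is obtained from $u$ by putting $u(k)$ and $u(k+1)$ in decreasing order. It satisfies $(u*v)^{-1}=v^{-1}*u^{-1}$.

The \emph{biletters} are the pairs $(i,a)$ with $1\le i\le a<n$. List them by decreasing $i$ and, for fixed $i$, by increasing $a$:
\begin{equation}\label{E:list}
(n-1,n-1),\ \ (n-2,n-2),(n-2,n-1),\ \ \dotsc,\ \ (1,1),\dotsc,(1,n-1).
\end{equation}
A \emph{reverse compatible pair} is any subsequence $B=((i_1,a_1),\dotsc,(i_m,a_m))$ of this list, and $\RCP(n)$ is the set of them. The $i$-th entry of the \emph{weight} $\wt(B)\in\mathbb{Z}_{\ge0}^n$ counts the biletters of $B$ with first entry $i$. The \emph{permutation} of $B$ is $w(B)=s_{a_m}*\dotsm*s_{a_1}$, and $B$ is \emph{reduced} if $m=\ell(w(B))$. Placing a crossing at $(i,a-i+1)$ for each biletter $(i,a)$ of $B$ identifies $\RCP(n)$ with the set of pipedreams of size $n$.

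\subsection{Marked bumpless pipedreams}
Consider the seven tiles
\[
\underbrace{\tile{H}\quad\tile{V}\quad\tile{P}\quad\tile{R}\quad\tile{J}}_{\text{light}}
\qquad\qquad
\underbrace{\tile{B}\quad\tile{M}}_{\text{heavy}}
\]
of which the last is called \emph{marked}. A \emph{marked bumpless pipedream} is an $n\times n$ array of tiles whose pipes match along common edges, use every edge of the bottom and right borders, and use no edge of the top and left borders. These arrays form the set $\MBPD(n)$. Rows are numbered from the top, and a row is \emph{light} if all its tiles are light.

Let $D\in\MBPD(n)$. The $i$-th entry $\wt(D)_i$ of its \emph{weight} counts the heavy tiles in row $i$. To find its \emph{permutation} $w=w(D)$, trace the pipes from the right border, letting two pipes that have already crossed turn away from each other at any later $\tile{P}$ where they meet. The pipe from row $i$ then ends in column $w(i)$. We call $D$ \emph{reduced} if no crossing is ignored in this way.

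\begin{thm}[Huang--Shimozono--Yu \cite{HSY}]\label{T:main}
One can construct a bijection $\Phi:\MBPD(n)\to\RCP(n)$, together with its inverse $\Psi$, such that $\wt(\Phi(D))=\wt(D)$ and $w(\Phi(D))=w(D)$ for all $D$. Moreover, $\Phi(D)$ is reduced if and only if $D$ is reduced and has no marked tile.
\end{thm}

\section{Terminology on tiles}

\subsection{Labels}
From now on pipes run from the bottom border to the right border. Give the label $j$ to the bottom edge of column $j$. Labels travel along the pipes, except that \emph{at every $\tile{P}$ the larger label leaves by the top and the smaller by the right}.

\begin{lem}\label{L:basic}
Let $D\in\MBPD(n)$ and $w=w(D)$.
\begin{enumerate}
\item The labels on the right border are $w(1),\dotsc,w(n)$, from top to bottom.
\item $D$ has exactly $\ell(w)$ heavy tiles if and only if it is reduced and unmarked.
\item Row $n$ of $D$ is light. Exactly one element $D_\id$ of $\MBPD(n)$ has no heavy tile, and $w(D_\id)=\id$.
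\end{enumerate}
\end{lem}

\begin{proof}
(1) Scan the columns from left to right, each from bottom to top. The scanned tiles are separated from the others by a lattice path from the northwest corner to the southeast corner. The labels along this path form a permutation $u$, initially the identity. A tile $\tile{P}$ involving positions $k$ and $k+1$ changes $u$ to $u*s_k$, and no other tile changes $u$. So the right border reads $s_{k_1}*\dotsm*s_{k_p}$, with one factor for each $\tile{P}$.

Now run the scan backwards, numbering the pipes by their rows and tracing them as in the definition of $w$. Two neighboring pipes have already crossed exactly when their numbers are in decreasing order. Hence the bottom border reads $w^{-1}=s_{k_p}*\dotsm*s_{k_1}$, and we take inverses.

(2) The backward scan shows that $p\ge\ell(w)$, with equality exactly when $D$ is reduced. A pipe from column $j$ to row $i$ visits $(n-i)+(n-j)+1$ tiles, so the pipes make $n^2$ visits in all. Each $\tile{P}$ is visited twice, each $\tile{B}$ never, and every other tile once. Thus $D$ has exactly $p$ blank tiles, and (2) follows.

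(3) A heavy tile does not use its bottom edge, so row $n$ is light. If $D$ has no heavy tile, its northwest tile is $\tile{R}$. This forces $\tile{H}$ in the rest of row $1$ and $\tile{V}$ in the rest of column $1$. Delete that row and column and use induction.
\end{proof}

\subsection{Carriers and patches}
A \emph{carrier} is one of the following seven pieces, each two rows high:
\[
\underbrace{\car{none}\quad\car{upper}\quad\car{lower}\quad\car{both}}_{\text{light}}
\qquad\qquad
\underbrace{\car{slant}\quad\car{dot}\quad\car{cross}}_{\text{heavy}}
\]
Labels pass through a carrier from left to right along its pipes, except in the last one, the \emph{crossing carrier}. There the larger label leaves by the upper edge and the smaller by the lower edge.

A \emph{stack} consists of one tile on top of another. A \emph{left patch} is a stack whose lower tile is light, with a carrier attached on its left. A \emph{right patch} is a stack whose upper tile is light, with a carrier attached on its right. Pipes must always match along common edges. The \emph{weight} of a patch is the number of its heavy pieces, the carrier included. A patch of either kind has three entries and three exits, which we order as follows:
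\[
\text{entries: upper left, lower left, bottom;}\qquad
\text{exits: top, upper right, lower right.}
\]
Here ``top'' and ``bottom'' are edges of the stack. Two patches are \emph{equivalent} if they have the same weight, use the same entries and exits, and produce the same exit labels from every choice of distinct entry labels.

\section{The local move}

\begin{prop}\label{P:move}
There is an explicit bijection from left patches to right patches that sends each patch to an equivalent one.
\end{prop}

We call this bijection the \emph{local move}.

\begin{proof}
A patch contains a light tile, so it has one, two, or three pipes.

\textbf{Weight zero.} A light carrier only prolongs pipes horizontally. Keep the stack, and replace the carrier on its left by the unique light carrier that fits on its right. This matches the patches of weight zero in equivalent pairs.

\textbf{One pipe.} In a left patch the pipe must visit the lower tile, which is light. So the carrier and the upper tile are among those shown in the first row of pictures below. In a right patch the pipe must visit the upper tile, so the lower tile and the carrier are among those shown in the second row.
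\[
\begin{array}{c|ccccc|cccc}
&\multicolumn{5}{c|}{\text{how the pipe enters}}&\multicolumn{4}{c}{\text{how it exits}}\\ \hline
\rule{0pt}{1.8em}\text{left patch}
&\text{carrier}&\car{slant}&\car{lower}&\car{dot}&\car{none}
&\text{upper tile}&\tile{V}&\tile{R}&\tile{B}\\[1.2em]
\text{right patch}
&\text{lower tile}&\tile{B}&\tile{J}&\tile{M}&\tile{V}
&\text{carrier}&\car{none}&\car{upper}&\car{slant}
\end{array}
\]
In either row, each of the $4\times3$ choices is completed to a one-pipe patch by exactly one of $\tile{H}$, $\tile{V}$, $\tile{R}$, $\tile{J}$. Match the patches given by the same two columns. The two pieces in a column have the same weight and determine the same entry or exit, so matched patches are equivalent. In weight zero this agrees with the previous rule.

\textbf{Two pipes, positive weight.} The move is given by Figure~\ref{F:two}. To see that the figure is complete, list the stacks with two pipes according to their lower tile:
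\[
\stack{V}{P}\ \ \stack{R}{P}\qquad
\stack{P}{V}\qquad\stack{P}{J}\qquad\stack{P}{M}\qquad
\stack{H}{H}\ \ \stack{J}{H}\ \ \stack{M}{H}\qquad
\stack{H}{R}\ \ \stack{J}{R}\ \ \stack{M}{R}
\]
Among the stacks with light lower tile, two use only the lower of their left edges and accept two heavy carriers each on the left. Four use both left edges and accept one heavy carrier each, and the rest accept none. The two stacks with marked upper tile also give a patch of positive weight with a light carrier. These are the ten left patches in the figure. Each of the nine stacks with light upper tile accepts exactly one heavy carrier on the right, and the one with marked lower tile also gives a patch of positive weight with a light carrier. These are the ten right patches.

\begin{figure}[ht]
\[
\begin{array}{c@{\qquad\qquad}c}
\Lpatch{slant}{V}{P}\ \longmapsto\ \Rpatch{P}{V}{slant}
&\Lpatch{dot}{V}{P}\ \longmapsto\ \Rpatch{V}{P}{dot}\\[1.8em]
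\Lpatch{slant}{R}{P}\ \longmapsto\ \Rpatch{H}{R}{cross}
&\Lpatch{dot}{R}{P}\ \longmapsto\ \Rpatch{R}{P}{cross}\\[1.8em]
\Lpatch{cross}{H}{H}\ \longmapsto\ \Rpatch{H}{H}{cross}
&\Lpatch{cross}{P}{J}\ \longmapsto\ \Rpatch{P}{M}{upper}\\[1.8em]
\Lpatch{cross}{J}{H}\ \longmapsto\ \Rpatch{P}{J}{slant}
&\Lpatch{cross}{M}{H}\ \longmapsto\ \Rpatch{P}{M}{slant}\\[1.8em]
\Lpatch{upper}{M}{R}\ \longmapsto\ \Rpatch{J}{R}{dot}
&\Lpatch{both}{M}{H}\ \longmapsto\ \Rpatch{J}{H}{dot}
\end{array}
\]
\caption{The local move on two pipes, in positive weight}
\label{F:two}
\end{figure}

Matched patches visibly have the same weight, entries, and exits. In the first four rows every patch contains a crossing, so the larger label takes the earlier of the two exits. In the last row no patch contains a crossing, so the labels leave in the order in which they entered. Hence matched patches are equivalent.

\textbf{Three pipes, positive weight.} There is one patch of each kind:
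\[
\Lpatch{cross}{P}{P}\ \longmapsto\ \Rpatch{P}{P}{cross}
\]
Both have weight one. They act on the three labels by $s_1*s_2*s_1$ and $s_2*s_1*s_2$, so both sort the labels into decreasing order.
\end{proof}

\section{The bijection with compatible pairs}

\subsection{Sweeps}
Let $1\le r<n$, and let $D\in\MBPD(n)$ have row $r+1$ light. Attach the empty carrier to the left end of rows $r$ and $r+1$, and take it to the right end by $n$ local moves. Let $D'$ be the resulting array of tiles. Put $\epsilon=1$ if the final carrier is heavy and $\epsilon=0$ otherwise. The \emph{sweep} at $r$ is the map $\sigma_r(D)=(D',\epsilon)$.

\begin{prop}\label{P:sweep}
The sweep is a bijection
\[
\sigma_r:\{D\in\MBPD(n):\wt(D)_{r+1}=0\}\to\{D'\in\MBPD(n):\wt(D')_r=0\}\times\{0,1\}.
\]
It changes only rows $r$ and $r+1$, and
\begin{equation}\label{E:sweep}
\wt(D)_r=\wt(D')_{r+1}+\epsilon,\qquad w(D)=w(D')*s_r^{\epsilon}.
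\end{equation}
\end{prop}

\begin{proof}
For $0\le j\le n$, consider $n\times n$ arrays of tiles with a carrier inserted in rows $r$ and $r+1$ after the first $j$ columns. Let $\cX_j$ consist of those in which the pipes match, the border conditions of $\MBPD(n)$ hold, row $r$ is light to the left of the carrier, and row $r+1$ is light to the right of it. The carrier and the two adjacent tiles of column $j$ form a left patch in $\cX_{j-1}$ and a right patch in $\cX_j$. By Proposition~\ref{P:move}, the local move is a bijection $\cX_{j-1}\to\cX_j$ that preserves the number of heavy pieces in the two rows and the labels on the right border.

In $\cX_0$ the border conditions force the carrier to be empty, so $\cX_0$ is the stated domain. In $\cX_n$ they force it to have two pipes, either parallel ($\epsilon=0$) or crossing ($\epsilon=1$), so $\cX_n$ is the stated codomain. Counting heavy pieces gives the first equation. By Lemma~\ref{L:basic}(1), the right border reads $w(D)$ at the start and $w(D')*s_r^\epsilon$ at the end, which gives the second.
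\end{proof}

\subsection{\texorpdfstring{$\Phi$ and $\Psi$}{Phi and Psi} via sweeps}
To compute $\Phi(D)$, go through the list \eqref{E:list}. At the biletter $(i,a)$, apply $\sigma_a$ to the current diagram, continue with the new diagram, and keep the biletter if $\epsilon=1$. The kept biletters form $\Phi(D)$.

To compute $\Psi(B)$, start from $D_\id$ and go through \eqref{E:list} backwards. At $(i,a)$, apply $\sigma_a^{-1}$, with $\epsilon=1$ if $(i,a)$ occurs in $B$ and $\epsilon=0$ otherwise. Each of the two maps consists of exactly $n\binom n2$ local moves or their inverses.

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{T:main}]
For $1\le i\le a\le n$, let $\cM_{i,a}$ be the set of elements of $\MBPD(n)$ whose heavy tiles all lie in rows $1,\dotsc,i-1$ and $a$. For each biletter $(i,a)$, Proposition~\ref{P:sweep} shows that $\sigma_a$ restricts to a bijection
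\[
\cM_{i,a}\to\cM_{i,a+1}\times\{0,1\}.
\]
By Lemma~\ref{L:basic}(3),
\[
\MBPD(n)=\cM_{n-1,n-1},\qquad \cM_{i,n}=\cM_{i-1,i-1}\ \ (i\ge2),\qquad \cM_{1,n}=\{D_\id\}.
\]
So these bijections can be composed in the order \eqref{E:list}. The composite is a bijection from $\MBPD(n)$ to the set of choices of one $\epsilon\in\{0,1\}$ for each biletter, that is, to $\RCP(n)$. This composite is $\Phi$, and its inverse is $\Psi$.

Let $\Phi(D)=((i_1,a_1),\dotsc,(i_m,a_m))$. The sweeps before $(i,i)$ do not touch row $i$. Add up the first equation of \eqref{E:sweep} over the sweeps for $(i,i),\dotsc,(i,n-1)$. Since row $n$ is always light, exactly $\wt(D)_i$ of these biletters are kept. Hence $\wt(\Phi(D))=\wt(D)$. Iterating the second equation of \eqref{E:sweep} gives
\[
w(D)=w(D_\id)*s_{a_m}*\dotsm*s_{a_1}=w(\Phi(D)).
\]
Finally, $D$ has $m$ heavy tiles. By Lemma~\ref{L:basic}(2), it is reduced and unmarked if and only if $m=\ell(w(D))$, which says that $\Phi(D)$ is reduced.
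\end{proof}

\section{An example}

The first diagram $D$ below has permutation $2143$ and weight $(2,1,1,0)$. Each arrow is a sweep, with its biletter above and its value of $\epsilon$ below.
\begin{align*}
\bpd{{B,B,R,H},{B,R,P,H},{R,P,M,R},{V,V,R,P}}
&\xrightarrow[1]{(3,3)}\bpd{{B,B,R,H},{B,R,P,H},{R,P,J,R},{V,V,R,P}}
\xrightarrow[0]{(2,2)}\bpd{{B,B,R,H},{R,H,P,H},{V,R,M,R},{V,V,R,P}}
\xrightarrow[1]{(2,3)}\bpd{{B,B,R,H},{R,H,P,H},{V,R,J,R},{V,V,R,P}}\\[1ex]
&\xrightarrow[1]{(1,1)}\bpd{{R,H,H,H},{V,B,R,H},{V,R,J,R},{V,V,R,P}}
\xrightarrow[0]{(1,2)}\bpd{{R,H,H,H},{V,R,H,H},{V,V,B,R},{V,V,R,P}}
\xrightarrow[1]{(1,3)}\bpd{{R,H,H,H},{V,R,H,H},{V,V,R,H},{V,V,V,R}}
\end{align*}
Thus $\Phi(D)=((3,3),(2,3),(1,1),(1,3))$. Its weight is $(2,1,1,0)$ and its permutation is $s_3*s_1*s_3*s_3=2143$. The second sweep consists of the following local moves in rows $2$ and $3$.
\begin{align*}
\car{none}\bpd{{B,R,P,H},{R,P,J,R}}
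&\ \longmapsto\ \stack{R}{V}\car{slant}\bpd{{R,P,H},{P,J,R}}
\ \longmapsto\ \bpd{{R,H},{V,R}}\car{cross}\bpd{{P,H},{J,R}}\\[1ex]
&\ \longmapsto\ \bpd{{R,H,P},{V,R,M}}\car{upper}\stack{H}{R}
\ \longmapsto\ \bpd{{R,H,P,H},{V,R,M,R}}\car{both}
\end{align*}

\begin{rem}\label{R:different}
Our $\Phi$ is not the bijection $\Phi_{\mathrm{HSY}}$ of \cite{HSY}. For
\[
D=\bpd{{B,R,H,H,H},{B,V,B,R,H},{R,M,R,J,R},{V,R,P,H,P},{V,V,V,R,P}}
\qquad\text{and}\qquad
D'=\bpd{{B,R,H,H,H},{B,V,B,R,H},{R,J,R,P,H},{V,R,P,J,R},{V,V,V,R,P}}
\]
we have $\sigma_3(D)=(D',1)$, and $\Phi(D)$ is $(3,3)$ followed by $\Phi(D')$. The first step of $\Phi_{\mathrm{HSY}}$ only erases the mark of $D$, producing a diagram $D^\circ\ne D'$, and $\Phi_{\mathrm{HSY}}(D)$ is $(3,3)$ followed by $\Phi_{\mathrm{HSY}}(D^\circ)$. If the two maps were equal, we would get $\Phi(D')=\Phi(D^\circ)$, contradicting injectivity.
\end{rem}

\end{document}
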